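\documentclass[11pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Darb}{D_{\mathrm{arb}}}
\newcommand{\Dpl}{D_{\mathrm{PL}}}
\newcommand{\Dind}{D_{\mathrm{ind}}}
\newcommand{\piref}{\pi_{\mathrm{ref}}}
\newcommand{\deferred}{$\blacklozenge$}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\begin{document}

\begin{flushleft}
{\Large\bfseries Optimal Distortion for AI Alignment with Several Comparisons per User}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
Alignment methods learn from noisy comparisons made by users who disagree with each other. G\"olz, Haghtalab and Yang (2025) measure the resulting loss of average utility by \emph{distortion}. If each user follows an individual Bradley--Terry model with inverse temperature $\beta$ and answers one comparison, they show that the optimal distortion is $\frac\beta2\coth\frac\beta2\approx\beta/2$. They leave open whether this lower bound applies to all rules when each user answers $d\ge2$ comparisons.

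We settle this question, and the answer depends on how one user's answers are correlated. Under arbitrary correlation, the bound holds for every $d$. If the answers come from a Plackett--Luce ranking, the optimal distortion is $(1+o(1))\,\beta/\min\{2\ln d,\ln\beta\}$ as $d$ and $\beta$ grow. In particular, it is $(1+o(1))\,\beta/\ln\beta$ for complete rankings. If the answers are independent, it is $(1+o(1))\,\beta/\min\{2\ln d,\beta\}$. Our rules resemble the dataset-design approach of Hollender and Kraiczy (2026): in all three models, minimizing a standard loss on suitably labeled uniform data is optimal up to lower-order terms and an additive one.
\par}

\tableofcontents

\section{Introduction}

Reinforcement learning from human feedback (RLHF) fits one reward model to comparisons collected from many users. When these users disagree, the resulting policy need not be good for them on average. \citet{GHY} quantify this by \emph{distortion}, the worst-case ratio between the best achievable average utility and the average utility of the learned policy. In their model, utilities lie in $[0,1]$ and each user answers according to their own Bradley--Terry model with inverse temperature $\beta$. Nash learning from human feedback (NLHF) \citep{Munos} then has distortion
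\[
\kappa(\beta):=\frac\beta2\coth\frac\beta2=\Bigl(\frac12+o(1)\Bigr)\beta,
\]
and no method does better if each user answers a single comparison.

Annotators often provide more than that: they answer several questions, or rank a list of responses. For $d\ge2$ comparisons per user, G\"olz et al.\ prove their lower bound only for rules that put probability at most $1/m$ on a Condorcet loser among $m$ alternatives. They point out that other rules might exploit the correlation between one user's answers. \citet{AG} study complete Plackett--Luce rankings, where $\kappa(\beta)$ has remained the best upper bound and the lower bounds again concern restricted classes of rules. This leaves the following question.

\begin{center}\itshape
What is the optimal distortion when each user answers several comparisons?
\end{center}

Our rules have a parallel in recent work on a different question. \citet{Ge24} found that a linear reward trained by loss minimization can reverse a unanimous preference. \citet{HK} show that this failure disappears once the comparison data treat all directions alike. Their approach is to keep the loss and to design the data. Our rules for welfare can be written in this form, and achieve essentially the best distortion that any rule can.

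\subsection{Our Contribution}

We determine the optimal distortion, including its leading constant, in three models of how one user's answers are correlated.

\begin{enumerate}
\item \textbf{Arbitrary correlation.} G\"olz et al.\ constrain only the marginal law of each answer. In this generality, we show that the optimal distortion is exactly $\kappa(\beta)$ for every $d$, with no restriction on the rule (Theorem~\ref{thm:arb}).

\item \textbf{Plackett--Luce rankings.} If each user answers from one Plackett--Luce ranking, the optimal distortion is $\beta/(\lambda\pm O(\ln\lambda))$ with $\lambda=\min\{2\ln d,\ln\beta\}$ (Theorem~\ref{thm:pl}). This is our main result. It gives a rule with distortion $o(\beta)$, together with a matching lower bound for all rules. Asymptotically, $\sqrt\beta$ comparisons per user are as useful as a complete ranking.

\item \textbf{Independent answers.} If a user's answers are independent given their utilities, the same formula holds with $\lambda=\min\{2\ln d,\beta\}$ (Theorem~\ref{thm:ind}). Here the upper bound also holds under a Kullback--Leibler (KL) constraint on the policy.
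\end{enumerate}

To our knowledge, none of these bounds was known for $d\ge 2$, apart from the upper bound $\kappa(\beta)$ in the first item. A \deferred\ indicates that the proof is in the appendix.

\subsection{Related Work}

Distortion was introduced by \citet{PR}. In the model of \citet{GHY}, \citet{AG} show that Borda and Copeland have distortion at most $2\kappa(\beta)$. \citet{Oko} obtain distortion $O(\beta)$ for RLHF on data drawn from the reference policy, and \citet{BTR} attain $\kappa(\beta)$ simultaneously on overlapping groups of users. All these guarantees are linear in $\beta$. In linear social choice with freely chosen query directions, \citet{Ge26} recover the average voter from uniformly random queries. We assume no such structure on the alternatives.

Closest to Theorem~\ref{thm:ind} is the work of \citet{AS}. For fixed $\beta$, they show that $\Theta(\log(1/\varepsilon))$ independent repetitions per user are necessary and sufficient to order alternatives whose average utilities differ by $\varepsilon$. They use polynomial estimators of the logit for the upper bound and moment matching for the lower bound, as we do in Section~\ref{sec:ind}. Their constants depend on $\beta$, whereas that dependence is our subject, and their model does not cover answers drawn from one ranking.

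Several of our tools are borrowed. The duality between moment matching and polynomial approximation is standard in statistics \citep{WY}. Our rank scores approximate those of \citet{Savage}. \citet{HHT} characterize the positional scores that can be computed from short rankings. \citet{ZPX} use populations in which all but one alternative share a weight to show that Plackett--Luce mixtures are not identifiable. The identity in Claim~\ref{clm:clone} is related to the replication argument of \citet{Yellott} and to frailty models in survival analysis \citep{Hougaard}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Users and welfare.}
We use the model of \citet{GHY}. There is a finite set $A$ of $m$ alternatives. Users are drawn independently from a \emph{population}, which is a distribution over utility vectors $u\in[0,1]^A$. The \emph{welfare} of $x$ is $W(x):=\E\,u(x)$, and we extend $W$ linearly to lotteries. For a given user, we call $s_x:=\beta u(x)\in[0,\beta]$ the \emph{level} of $x$ and $e^{s_x}$ its \emph{weight}.

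\paragraph{Response models.}
Each user answers $d$ pairwise comparisons. In a comparison of $x$ with $y$, the user picks $x$ with probability $\sigma(s_x-s_y)$, where $\sigma(t)=1/(1+e^{-t})$. We consider three joint laws with these marginals.
\begin{itemize}
\item \emph{Arbitrary.} The joint law is chosen by an adversary, along with the population.
\item \emph{Plackett--Luce.} The user draws an independent exponential \emph{clock} of rate $e^{s_x}$ for each $x$. They rank the alternatives by increasing clock and answer all comparisons from this ranking.
\item \emph{Independent.} Given $u$, all answers are independent, even if a pair is repeated.
\end{itemize}

\paragraph{Rules.}
A rule knows $\beta$, sees the answers of $N$ users, grouped by user, and returns a lottery over $A$.

\begin{definition}[Distortion]
The distortion of a rule with output $\pi_N$ is the supremum, over all $m$ and all instances with $\max_xW(x)>0$, of $\limsup_{N\to\infty}\max_xW(x)/\E\,W(\pi_N)$. We write $\Darb$, $\Dpl$ and $\Dind$ for the infimum over all rules in the three models. These are functions of $\beta$ and $d$.
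\end{definition}

In the \emph{alignment setting}, both the output and the benchmark must lie in a compact convex set $\Pi$ of lotteries that contains a reference policy $\piref$, such as a KL ball. Lower bounds carry over to this setting, since $\Pi$ may contain all lotteries.

\paragraph{Queries.}
G\"olz et al.\ draw the queried alternatives independently from a distribution with full support. Our lower bounds hold even if the rule chooses its queries adaptively. Our upper bounds use only the expectations of bounded statistics on finitely many query lists. Each list has positive probability under random sampling, so these expectations can be estimated consistently under either protocol. We work with exact expectations. An estimation error $\varepsilon$ lowers our welfare guarantees by $O(\varepsilon)$, which does not affect the limit $N\to\infty$.

\paragraph{Tools for lower bounds.}
All our lower bounds hide one good alternative among many.

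\begin{lemma}\label{lem:hide}
Let $\rho>0$. Suppose that for all large $m$ there are instances indexed by $a\in A$ such that
\begin{enumerate}
\item[(i)] the law of a user's answers to any list of $d$ queries does not depend on $a$, and
\item[(ii)] in instance $a$, we have $W(a)>0$ and $W(y)\le W(a)/\rho$ for all $y\ne a$.
\end{enumerate}
Then every rule has distortion at least $\rho$.
\end{lemma}

\begin{proof}
By (i), the law of the transcript does not depend on $a$, even with adaptive queries. Hence some $a$ receives expected probability at most $1/m$ for infinitely many $N$. For these $N$, instance $a$ has $\E\,W(\pi_N)\le(1/m+1/\rho)W(a)$. Now let $m\to\infty$.
\end{proof}

Two of our hard instances come from a version of Farkas' lemma and from Markov's inequality.

\begin{lemma}[\deferred]\label{lem:dual}
Let $Z$ be a set, $F:Z\to\R^k$ and $\gamma:Z\to\R$. Suppose that each $-F(z)$ is a nonnegative multiple of some $F(z')$. Then at least one of the following holds.
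\begin{enumerate}
\item[(i)] Some finitely supported distribution on $Z$ has $\E F=0$ and $\E\gamma>0$.
\item[(ii)] Some $\theta\in\R^k$ satisfies $\langle\theta,F(z)\rangle\ge\gamma(z)$ for all $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{fact}[Markov's inequality; see \citealp{BE}]\label{fact:markov}
If $P$ is a real polynomial of degree at most $n$ and $|P|\le M$ on an interval of length $T$, then $|P'|\le2n^2M/T$ on that interval.
\end{fact}

\section{Revisiting the Lower Bound}\label{sec:arb}

As a warm-up, we show that additional answers do not help if the adversary controls their correlation.

\begin{theorem}\label{thm:arb}
For all $\beta>0$ and $d\ge1$, we have $\Darb=\kappa(\beta)$. The lower bound holds even if every user reports a complete ranking.
\end{theorem}

\begin{proof}
The upper bound is due to \citet{GHY}, and Proposition~\ref{prop:pair} below contains a proof. For the lower bound, we keep their utilities and supply a suitable correlation.

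Fix $a\in A$ and $0<q\le1/m$. A fraction $q$ of the users has utility $1$ for $a$ and $0$ for all other alternatives. The remaining users have utility $0$ for $a$ and $\varepsilon$ for all other alternatives, where $\varepsilon\in(0,1]$ solves
\begin{equation}\label{eq:balance}
(1-q)\bigl(\sigma(\beta\varepsilon)-\tfrac12\bigr)=q\bigl(\sigma(\beta)-\tfrac12\bigr).
\end{equation}
Every user orders $A\setminus\{a\}$ uniformly at random and then inserts $a$ independently. Users of the first kind put $a$ first with probability $\sigma(\beta)$ and last otherwise. Users of the second kind choose the position of $a$ so that it is uniform over the whole population. This is possible because $q\le1/m$.

The marginals are correct. Two alternatives other than $a$ beat each other with probability $1/2$. The alternative $a$ beats any given $y$ with probability $\sigma(\beta)$ for the first kind, and with probability $(\frac12-q\sigma(\beta))/(1-q)=\sigma(-\beta\varepsilon)$ for the second.

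The ranking of a random user is uniform, whatever $a$ is. By \eqref{eq:balance}, as $q\to0$,
\[
\frac{W(a)}{W(y)}=\frac{q}{(1-q)\varepsilon}=\frac{\sigma(\beta\varepsilon)-1/2}{\varepsilon\,(\sigma(\beta)-1/2)}\longrightarrow\frac{\beta/4}{\sigma(\beta)-1/2}=\kappa(\beta).
\]
Lemma~\ref{lem:hide} therefore applies with every $\rho<\kappa(\beta)$.
\end{proof}

The second kind of user conceals $a$ by avoiding first place in a very specific way. Plackett--Luce users with these utilities would not do so, and $a$ would come first conspicuously often. This suggests paying particular attention to the top of the ranking.

\section{Training on Uniform Comparison Data}\label{sec:data}

Like those of \citet{HK}, our data are symmetric, here in two ways. First, all candidates are compared with the same opponents, which we call \emph{anchors}. Second, the training set gives the same weight to every pair of candidates.

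\paragraph{Labels and scores.}
Let $X\subseteq A$ be a set of candidates. To evaluate $x\in X$, we ask a user to compare $x$ with anchors and turn the answers into a bounded \emph{label} $Y_x$. The \emph{score} of $x$ is $\Phi(x):=\E Y_x$. Since the anchors do not depend on $x$, our labels satisfy $\E[Y_x\mid u]=\Psi_u(s_x)$ for a function $\Psi_u$ that is common to all candidates. We call $G_u(s):=\Psi_u(s)-\Psi_u(0)$ the user's \emph{gain}. Thus
\begin{equation}\label{eq:score}
\Phi(x)=\Phi_0+\E\,G_u(s_x)\qquad\text{for all }x\in X,
\end{equation}
where $\Phi_0:=\E\,\Psi_u(0)$ is unknown but does not depend on $x$.

\paragraph{The training set.}
Fix $\Lambda$ larger than twice the bound on the labels. For all $x,z\in X$, record the comparison ``$x$ beats $z$'' with weight $q_{xz}:=\frac12+\frac{\Phi(x)-\Phi(z)}{2\Lambda}\in(0,1)$. Every pair then has total weight one. A reward $r:X\to\R$ is trained by minimizing
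\[
\mathcal L(r):=\sum_{x,z\in X}q_{xz}\,\ell\bigl(r(z)-r(x)\bigr).
\]
The next lemma is a finite counterpart of the uniform-data theorem of \citet{HK}, for the same class of losses. This class contains the Bradley--Terry loss $\ell(t)=\ln(1+e^t)$, for which the conclusion is the known link between RLHF and Borda scores \citep{SLH}.

\begin{lemma}[\deferred]\label{lem:loss}
Let $\ell$ be convex, nondecreasing, lower bounded and differentiable, with $\ell'(0)>0$. Then $\mathcal L$ has a minimizer, and every minimizer satisfies $r(x)>r(x')$ whenever $\Phi(x)>\Phi(x')$. For the squared loss $\ell(t)=(1+t)^2$, the minimizers are $r=\Phi/\Lambda+\mathrm{const}$.
\end{lemma}

It remains to design labels whose gain stays close to $s$ over as long a range as possible. In both remaining models this amounts to approximating $1/z$ by a polynomial. We use the usual Chebyshev construction.

\begin{lemma}[\deferred]\label{lem:cheb}
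Let $n\ge1$, $b>1$ and $\delta:=2e^{-2n/\sqrt b}$. There is a polynomial $\alpha$ of degree at most $n-1$ with $0\le z\alpha(z)\le1$ on $[0,b]$ and $z\alpha(z)\ge1-2\delta$ on $[1,b]$.
\end{lemma}

Given a large $\lambda\le2\ln d$, we always apply the lemma with $b:=\lfloor e^\lambda/\lambda^2\rfloor$ and $n:=\lceil\sqrt b\,\ln\lambda\rceil$. These choices give
\begin{equation}\label{eq:params}
n\le b,\qquad 2n\le e^{\lambda/2}\le d,\qquad\delta\le2/\lambda^2,\qquad\ln b=\lambda-O(\ln\lambda).
\end{equation}

\section{Plackett--Luce Rankings}\label{sec:pl}

\begin{theorem}\label{thm:pl}
There are absolute constants $C$ and $\lambda_0$ such that, whenever $\lambda:=\min\{2\ln d,\ln\beta\}\ge\lambda_0$,
\[
\frac{\beta}{\lambda+C\ln\lambda}\le\Dpl\le\frac{\beta}{\lambda-C\ln\lambda}.
\]
If users report complete rankings, the same bounds hold with $\lambda=\ln\beta$. The upper bound is attained by training with any convex, nondecreasing, lower bounded and differentiable loss with $\ell'(0)>0$.
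\end{theorem}

We prove the upper bound in Section~\ref{sec:pl-upper}. The lower bound has one proof for each term of the minimum, given in Sections~\ref{sec:pl-full} and~\ref{sec:pl-short}.

\subsection{Proof of the Upper Bound}\label{sec:pl-upper}

Take $b,n,\delta,\alpha$ as in \eqref{eq:params}, and note that $b\le\beta/\lambda^2$. If $m\le b$, the uniform lottery has distortion at most $b$ and we are done. Otherwise, fix any set $B$ of $b$ anchors and let $X:=A\setminus B$.

\paragraph{The labels.}
For a candidate $x\in X$, let $R$ be the number of anchors that the user ranks above $x$. We would like to observe
\[
f(R):=-\sum_{k=1}^R\alpha(k),
\]
which is close to $-H_R$, where $H_R:=\sum_{k=1}^R1/k$. We cannot query all $b$ anchors. However, $f$ agrees on $\{0,\dots,b\}$ with a polynomial of degree at most $n$. We can therefore write $f(R)=\sum_{j=0}^na_j(R)_j$ in terms of the falling factorials $(R)_j=R(R-1)\cdots(R-j+1)$.

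Ask the user to compare $x$ with a uniformly random set of $n\le d$ anchors, and let $J$ of them win. Given the ranking, $J$ is hypergeometric, so $\E(J)_j=(R)_j(n)_j/(b)_j$. Hence the label
\[
Y_x:=\sum_{j=0}^na_j\frac{(b)_j}{(n)_j}(J)_j
\]
has conditional mean $f(R)$.

\paragraph{The gain.}
Fix a user. Write the candidate's clock as $\xi e^{-s}$, where $s$ is its level and $\xi$ is a standard exponential variable. Let $R(s)$ count the anchors with an earlier clock, so that $R(s)\le R(0)$ for $s\ge 0$. Then $G_u(s)=\E\sum_{k=R(s)+1}^{R(0)}\alpha(k)$. Lemma~\ref{lem:cheb} gives
\begin{equation}\label{eq:gain}
(1-2\delta)\,\Gamma(s)\le G_u(s)\le\Gamma(s),\qquad\text{where }\Gamma(s):=\E\bigl[H_{R(0)}-H_{R(s)}\bigr].
\end{equation}
Put $c_0:=(\ln b-3)/\beta$. For large $\lambda$, we have $b\ge21$ and $0<c_0\le1/50$.

\begin{claim}\label{clm:gain}
For all anchor levels and all $s\in[0,\beta]$, we have
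$c_0\bigl(s-\sum_{y\in B}s_y\bigr)\le\Gamma(s)\le s$.
\end{claim}

\paragraph{The rule.}
We first deduce the upper bound from the claim. Let $c:=(1-2\delta)c_0$, and let $\hat x$ be a candidate of highest trained reward. By Lemma~\ref{lem:loss}, $\hat x$ maximizes $\Phi$ over $X$. By \eqref{eq:score}, \eqref{eq:gain} and the claim, every $x\in X$ satisfies
\[
\beta W(\hat x)\ge\Phi(\hat x)-\Phi_0\ge\Phi(x)-\Phi_0\ge c\beta\Bigl(W(x)-\sum_{y\in B}W(y)\Bigr).
\]
Thus $W(\hat x)+c\sum_{y\in B}W(y)\ge cW(x)$ for all $x\in X$. This inequality is trivially true for $x\in B$ as well.

The rule returns $\hat x$ with probability $1/(1+cb)$ and each anchor with probability $c/(1+cb)$. Its welfare is at least $c\max_xW(x)/(1+cb)$. Its distortion is therefore at most
\[
\frac1c+b\le\frac{\beta}{(1-4/\lambda^2)(\ln b-3)}+\frac{\beta}{\lambda^2}=\frac{\beta}{\lambda-O(\ln\lambda)}.
\]

\begin{proof}[Proof of Claim~\ref{clm:gain}]
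We begin with the upper bound. Let $K(t)$ count the anchors whose clock is below $t$, and let $K_y(t)$ be the same count without $y$. Anchor $y$ is counted independently with probability $p_y=1-e^{-w_yt}$, where $w_y=e^{s_y}$. We have $t\,dp_y/dt=w_yt\,e^{-w_yt}\le p_y$, and therefore
\[
0\le t\frac{d}{dt}\E H_{K(t)}\le\sum_{y\in B}p_y\,\E\frac1{1+K_y(t)}=\Pr[K(t)\ge1]\le1.
\]
The equality holds because, when $K(t)\ge1$, each counted anchor contributes $1/K(t)$. So $\E H_{K(t)}$ is $1$-Lipschitz in $\ln t$. Since $R(s)=K(\xi e^{-s})$, conditioning on $\xi$ gives $\Gamma(s)\le s$.

For the lower bound, note that $\Gamma\ge0$. It thus suffices to show that $\Gamma(s)\ge c_0s$ whenever $\sum_ys_y\le s$. We use $\E R(s)=\sum_y\sigma(s_y-s)$.

Suppose first that $s\le12$. Each increment of $H$ on $\{0,\dots,b\}$ is at least $1/b$, and $\sigma'\le1/4$. Hence
\[
\Gamma(s)\ge\frac1b\sum_{y\in B}\bigl(\sigma(s_y)-\sigma(s_y-s)\bigr)
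\ge\frac12-\sigma(-s)-\frac{s}{4b}\ge\frac{s}{25}-\frac{s}{4b}\ge\frac s{50}\ge c_0s.
\]
Here we used that $\frac12-\sigma(-s)=\frac12\tanh\frac s2$ is concave for $s\ge0$ and exceeds $12/25$ at $s=12$.

Now suppose that $s\ge12$. All anchor levels are nonnegative, so $R(0)$ stochastically dominates the uniform distribution on $\{0,\dots,b\}$. This gives $\E H_{R(0)}\ge H_{b+1}-1\ge\ln b-1$.

At most one anchor has level above $s/2$, and its level is at most $s$. Hence $\E R(s)\le\frac12+be^{-s/2}$. Summing $\frac1j\le\ln\frac{2j+1}{2j-1}$ gives $H_k\le\ln(1+2k)$, so by Jensen's inequality,
\[
\E H_{R(s)}\le\ln\bigl(2+2be^{-s/2}\bigr)\le\ln4+\max\{0,\ln b-s/2\}.
\]
We conclude that $\Gamma(s)\ge\min\{\ln b,s/2\}-3\ge\min\{c_0\beta,s/4\}\ge c_0s$.
\end{proof}

\subsection{The Lower Bound for Complete Rankings}\label{sec:pl-full}

Even a complete ranking cannot reveal much about levels above $\ln\beta$. The reason is that an alternative of weight $k$ behaves like the best of $k$ copies of an alternative of weight one.

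\begin{proposition}\label{prop:full}
With complete Plackett--Luce rankings, every rule has distortion at least $\beta/(\ln\beta+\ln\ln\beta+O(1))$ as $\beta\to\infty$.
\end{proposition}

\begin{claim}\label{clm:clone}
Fix $j\in A$, an integer $k\ge1$ and a positive random variable $V$. Give each $y\ne j$ an independent copy of $V$ as its weight. Give $j$ the sum of $k$ further independent copies. Then the law of the resulting ranking, averaged over the weights, does not depend on the law of $V$.
\end{claim}

\begin{proof}
Replace $j$ by $k$ separate items, one for each copy of $V$. The $m-1+k$ items now have i.i.d.\ weights, so their ranking is uniform whatever the law of $V$. Keep only the earliest of the $k$ new items and call it $j$. A minimum of independent exponential clocks is exponential, with rate equal to the sum of the rates. The remaining ranking is therefore the one in the claim.
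\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Let $k:=\lceil\beta\rceil$ and $p:=(\ln\ln\beta)/\beta$. In instance $a$, a user draws $j\in A$ uniformly and receives weights as in Claim~\ref{clm:clone}. If $j\ne a$, we use $V\equiv1$. If $j=a$, we use $V=e^\beta/k$ with probability $p$ and $V=1$ otherwise. All weights lie in $[1,e^\beta]$, so they define utilities in $[0,1]$. By the claim, the law of the ranking does not depend on $a$.

When $j=a$, one of the $k$ copies that make up the weight of $a$ is large with probability $1-(1-p)^k\ge1-1/\ln\beta$. An alternative $y\ne a$ has positive level only when $j=y$, or when $j=a$ and its own copy is large. Hence
\[
m\beta W(a)\ge\Bigl(1-\frac1{\ln\beta}\Bigr)(\beta-\ln k),\qquad
m\beta W(y)\le\ln k+p\beta=\ln k+\ln\ln\beta.
\]
Lemma~\ref{lem:hide} gives the result.
\end{proof}

\subsection{The Lower Bound for Short Rankings}\label{sec:pl-short}

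\begin{proposition}\label{prop:short}
Let $n:=2d$ and suppose that $16n^4\le e^\beta$. Then $\Dpl\ge\beta/L$, where $L:=\ln\bigl(8n^2\ln(16n^4)\bigr)+2$.
\end{proposition}

If $2\ln d\le\ln\beta$ and $\beta\ge11$, then $16n^4\le256\beta^2\le e^\beta$, so the hypothesis holds. Moreover, $L=2\ln d+O(\ln\ln d)$ for large $d$. Propositions~\ref{prop:full} and~\ref{prop:short} therefore complete the proof of Theorem~\ref{thm:pl}.

\subsubsection{Proof of Proposition~\ref{prop:short}}

Fix $c>L/\beta$. We find instances in which any $n+1$ alternatives are ranked uniformly, although $W(y)<cW(a)$ for all $y\ne a$. Since $d$ queries involve at most $n$ alternatives, Lemma~\ref{lem:hide} then gives $\Dpl\ge1/c$, and we let $c$ decrease to $L/\beta$.

\paragraph{User types.}
A type is a triple $z=(p,h,i)\in(0,1)\times[0,\beta]\times\{0,1\}$. For a user of this type, $a$ has level $ih$. Every other alternative independently has level $h$ with probability $p$ and level $0$ otherwise.

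Fix $n$ alternatives other than $a$, and let $R$ count those that beat $a$. Let $F(z)\in\R^{n+1}$ be the law of $R$ minus the uniform law on $\{0,\dots,n\}$, and let $\gamma(z):=cih-ph$. If we draw $i=1$ with probability $p$, all levels are i.i.d. Hence
\begin{equation}\label{eq:exch}
pF(p,h,1)+(1-p)F(p,h,0)=0,
\end{equation}
and Lemma~\ref{lem:dual} applies.

In case (i) of the lemma, we obtain a mixture of types with $cW(a)>W(y)$ under which $R$ is uniform. The alternatives other than $a$ are exchangeable, so any $n+1$ alternatives are ranked uniformly, as required. It remains to rule out case (ii).

\paragraph{The dual certificate.}
In case (ii), subtracting the mean from $\theta$ gives a function $f$ on $\{0,\dots,n\}$ with $\E_zf(R)=\langle\theta,F(z)\rangle\ge\gamma(z)$ for all $z$. Let $S(p,h):=\E_{(p,h,1)}f(R)$, which is a polynomial in $p$. The constraint for $i=1$ gives $S(p,h)\ge(c-p)h$. The constraint for $i=0$ and \eqref{eq:exch} give $S(p,h)\le(1-p)h$. By continuity in $p$,
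\begin{equation}\label{eq:cert}
|S(p,h)|\le h\quad\text{on }[0,1]\times[0,\beta],\qquad S(0,\beta)\ge c\beta.
\end{equation}

Condition on the clock $\xi e^{-h}$ of $a$. Each other alternative then beats $a$ independently with probability $pU+(1-p)V$, where $U:=1-e^{-\xi}$ and $V:=1-\exp(-\xi e^{-h})$. Here $U$ is uniform on $[0,1]$. With $w:=e^h$, the variable $V$ has density $w(1-v)^{w-1}$ and mean $1/(w+1)$. Thus
\[
S(p,h)=\E\,Q\bigl(pU+(1-p)V\bigr),\qquad\text{where }Q(v):=\E f(\mathrm{Bin}(n,v)).
\]
Define $P(p):=\E\,Q(pU)$ and $M:=\max_{[0,1]}|P|$. Both $P$ and $Q$ are polynomials of degree at most $n$, and $Q(v)=(vP(v))'$.

\begin{claim}\label{clm:M}
We have $M\le2h_1$, where $h_1:=\ln(16n^4)\le\beta$.
\end{claim}

\begin{proof}
By Fact~\ref{fact:markov}, $|P'|\le2n^2M$ and $|P''|\le4n^4M$ on $[0,1]$. Hence $|Q'|=|2P'+vP''|\le8n^4M$. It follows that $|S(p,h)-P(p)|\le8n^4M\,\E V\le8n^4Me^{-h}$. Taking $h=h_1$ and using \eqref{eq:cert} gives $M\le h_1+M/2$.
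\end{proof}

\paragraph{High levels look alike.}
For $h>0$, integration by parts gives
\[
S(0,h)=\int_0^1(vP(v))'\,w(1-v)^{w-1}\,dv=\int_0^1P(v)\,w(w-1)\,v(1-v)^{w-2}\,dv.
\]
The last expression averages $P$ under the $\mathrm{Beta}(2,w-1)$ distribution, whose mean is $2/(w+1)$. By Fact~\ref{fact:markov} and Claim~\ref{clm:M},
\[
|S(0,h)-P(0)|\le2n^2M\cdot2e^{-h}\le8n^2h_1e^{-h}.
\]
This is at most $1$ for all $h\in[h_2,\beta]$, where $h_2:=\ln(8n^2h_1)$. Note that $h_2\le h_1\le\beta$, because $h_1\le2n^2$ for $n\ge2$. By \eqref{eq:cert},
\[
c\beta\le S(0,\beta)\le S(0,h_2)+2\le h_2+2=L,
\]
which contradicts the choice of $c$.\qed

\section{Independent Answers}\label{sec:ind}

A user who answers independently can be asked the same question repeatedly. This removes the cap at $\ln\beta$.

\begin{theorem}\label{thm:ind}
There are absolute constants $C$ and $\lambda_0$ such that, whenever $\lambda:=\min\{2\ln d,\beta\}\ge\lambda_0$,
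\[
\frac{\beta}{\lambda+C\ln\lambda}\le\Dind\le\frac{\beta}{\lambda-C\ln\lambda}.
\]
The upper bound also holds in the alignment setting. There, training with the squared loss attains it up to an additive $1$.
\end{theorem}

\subsection{Proof of the Upper Bound}

We first show how any suitable label for a pair yields a rule. Part (ii) below is the argument that \citet{GHY} give for NLHF.

\begin{proposition}\label{prop:pair}
Let $g$ be odd, nondecreasing and $1$-Lipschitz, with $g(\Delta)\ge c\Delta$ on $[0,\beta]$ for some $c>0$. Suppose that each pair $(x,y)$ has a bounded label with conditional mean $g(s_x-s_y)$ given $u$. Then, in the alignment setting,
\begin{enumerate}
\item[(i)] a rule that trains with the squared loss has distortion at most $1+1/c$, and
\item[(ii)] an equilibrium rule has distortion at most $1/c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi^*\in\Pi$ maximize welfare.

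(i) Take $X=A$ and draw the anchor $y$ from $\piref$, using the label $0$ if $y=x$. The gain is
\[
G_u(s)=\E_y\bigl[g(s-s_y)+g(s_y)\bigr].
\]
The expression in brackets lies in $[0,s]$. It is at least $cs$ when $s\ge s_y$, so it is always at least $c(s-s_y)$. Let $\hat\pi$ maximize the trained reward over $\Pi$. By Lemma~\ref{lem:loss}, it also maximizes the expected score. So \eqref{eq:score} gives $W(\hat\pi)\ge c\bigl(W(\pi^*)-W(\piref)\bigr)$. The lottery $(\hat\pi+c\piref)/(1+c)$ lies in $\Pi$ and has welfare at least $cW(\pi^*)/(1+c)$.

(ii) The matrix with entries $\E\,g(s_x-s_y)$ is skew-symmetric. By the minimax theorem, there is a $\pi\in\Pi$ such that $\E\,g(s_x-s_y)\le0$ for $y\sim\pi$ and $x$ drawn independently from any lottery in $\Pi$. We have $c\le1$, so $g(s-s')\ge cs-s'$ for all $s,s'\in[0,\beta]$. Taking $x\sim\pi^*$ yields $W(\pi)\ge cW(\pi^*)$.
\end{proof}

Encode an answer to $(x,y)$ as $\omega\in\{\pm1\}$. Its conditional mean is $t:=\tanh(\Delta/2)$, where $\Delta=s_x-s_y$. The label $2\omega$ gives $g(\Delta)=2\tanh(\Delta/2)$ and $c=1/\kappa(\beta)$, and it needs no independence. Thus, even under arbitrary correlation, training with the squared loss comes within an additive $1$ of the optimum in Theorem~\ref{thm:arb}.

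With $d$ independent answers $\omega_1,\dots,\omega_d$ to the same pair, the product $\omega_1\cdots\omega_k$ has conditional mean $t^k$. Every polynomial in $t$ of degree at most $d$ is therefore the conditional mean of a bounded label. Take $b,n,\delta,\alpha$ as in \eqref{eq:params}, and define
\[
P(t):=\int_0^t2b\,\alpha\bigl(b(1-v^2)\bigr)\,dv,\qquad g(\Delta):=P(\tanh(\Delta/2)).
\]
The polynomial $P$ is odd and has degree at most $2n-1\le d$. By the chain rule, $g'(\Delta)=z\alpha(z)$ with $z=b/\cosh^2(\Delta/2)\in[be^{-|\Delta|},b]$.

Lemma~\ref{lem:cheb} now gives $0\le g'\le1$ everywhere, and $g'\ge1-2\delta$ for $|\Delta|\le\ln b$. Since $\ln b\le\beta$, Proposition~\ref{prop:pair} applies with $c\beta=(1-2\delta)\ln b=\lambda-O(\ln\lambda)$.\qed

\subsection{Proof of the Lower Bound}

If $\lambda=\beta$, the bound follows from $\Dind\ge1$. Otherwise, it follows from the next proposition with $\eta=1/\lambda$.

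\begin{proposition}\label{prop:indlow}
For all $\beta\ge2$, $d\ge1$ and $\eta\in(0,1)$, we have $\Dind\ge(1-\eta)\beta/\ln(4d^2/\eta)$.
\end{proposition}

\begin{proof}
Fix $c$ with $(1-\eta)c\beta>\ln(4d^2/\eta)$. Apply Lemma~\ref{lem:dual} on $Z=[0,\beta]\times\{+,-\}$ with
\[
F(\Delta,\pm):=\pm(t,t^2,\dots,t^d),\qquad\gamma(\Delta,+):=c\Delta,\qquad\gamma(\Delta,-):=-\Delta,
\]
where $t=\tanh(\Delta/2)$.

Case (ii) would give a polynomial $P$ of degree at most $d$ with $c\Delta\le P(t)\le\Delta$ for all $\Delta\in[0,\beta]$. Let $T:=\tanh(\beta/2)\ge1/2$, and let $P$ attain its maximum $M\ge c\beta$ on $[0,T]$ at $t^*$. Applying Fact~\ref{fact:markov} to $P-M/2$ gives $|P'|\le d^2M/T$. Since $P(0)=0$, we have $t^*\ge T/d^2$. So $t_0:=t^*-\eta T/d^2$ lies in $[0,T]$, and
\[
(1-\eta)M\le P(t_0)\le\ln\frac{1+t_0}{1-t_0}\le\ln\frac{4d^2}\eta.
\]
This contradicts the choice of $c$.

Hence case (i) holds. Split its distribution by sign, and complete each part to a probability measure by adding mass at $\Delta=0$. We obtain distributions $\nu_+$ and $\nu_-$ on $[0,\beta]$ under which $t$ has the same first $d$ moments, while $c\,\E_{\nu_+}\Delta>\E_{\nu_-}\Delta$.

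In instance $a$, a user draws $j\in A$ uniformly. The level $\Delta$ of $j$ is drawn from $\nu_+$ if $j=a$ and from $\nu_-$ otherwise. All other levels are $0$. Given $j$ and $\Delta$, the probability of any $d$ answers is a product of $d$ factors, each equal to $1/2$ or $(1\pm t)/2$. This is a polynomial in $t$ of degree at most $d$, so the law of the answers does not depend on $a$. Finally, $W(y)<cW(a)$ for all $y\ne a$, and Lemma~\ref{lem:hide} gives $\Dind\ge1/c$.
\end{proof}

\section{Discussion and Future Directions}

Whether NLHF can be improved depends on what is assumed about an individual user. If only the marginal law of each answer is known, it is optimal. Under either of the two standard joint laws, it can be improved by a logarithmic factor. The improvement requires a growing number of answers: by Propositions~\ref{prop:short} and~\ref{prop:indlow}, the optimal distortion is $\Theta(\beta)$ for every fixed $d$. It also has an axiomatic price. By the lower bound of \citet{GHY}, any rule that beats $\kappa(\beta)$ must sometimes give a Condorcet loser probability above $1/m$.

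\citet{AG} ask whether all deterministic rules for complete rankings obey a lower bound above $\kappa(\beta)$. Under their definition, which averages over the random ballots, the answer is no for large $\beta$. A deterministic rule can reserve half of the ballots and read one fixed comparison from each. It can extract fair bits from these by von Neumann's trick, and use the bits to sample our lottery up to vanishing error. Their question remains open for rules that may not use the ballots as a source of randomness.

Three further questions remain. First, our bounds concern the limit of many users, and the polynomial labels can have large variance. With complete rankings, one can use the label $-H_R$ itself, which is at most $1+\ln\beta$ in absolute value. For short lists, the best trade-off between the number of users and the distortion is unknown. Second, we have not determined the exact constants for small $d$. Third, the upper bound in Theorem~\ref{thm:pl} requires that the anchors can be returned with sufficient probability, which a KL constraint may forbid. It would be interesting to choose the anchors from the constraint set and obtain the same bound in the alignment setting.

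\section*{AI Usage}
This paper, including its proofs, was produced by an AI system and has not been checked by a human.

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
By assumption, the finite nonnegative combinations of the vectors $F(z)$ form a linear subspace $\mathcal V$. For $v\in\mathcal V$, define
\[
\varphi(v):=\sup\Bigl\{\sum_za_z\gamma(z):\ a\ge0\text{ finitely supported},\ \sum_za_zF(z)=v\Bigr\}>-\infty.
\]
The function $\varphi$ is superadditive and positively homogeneous. If (i) fails, then $\varphi(0)=0$, and so $\varphi(v)\le-\varphi(-v)<\infty$. Thus $-\varphi$ is a finite sublinear function on $\mathcal V$. By the Hahn--Banach theorem, there is a $\theta$ with $\langle\theta,v\rangle\ge\varphi(v)$ on $\mathcal V$. Since $\varphi(F(z))\ge\gamma(z)$, this gives (ii).
\end{proof}

\section{Missing Proofs from Section~\ref{sec:data}}

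\begin{proof}[Proof of Lemma~\ref{lem:loss}]
All weights are positive, $\ell$ is lower bounded, and $\ell(t)\to\infty$ as $t\to\infty$. Hence $\mathcal L$ is coercive modulo constant shifts and attains its minimum. Its partial derivatives are
\[
\frac{\partial\mathcal L}{\partial r(x)}=\sum_{z\in X}\Bigl[q_{zx}\,\ell'\bigl(r(x)-r(z)\bigr)-q_{xz}\,\ell'\bigl(r(z)-r(x)\bigr)\Bigr].
\]
Suppose that $\Phi(x)>\Phi(x')$ but $r(x)\le r(x')$. For every $z$, we have $q_{zx}<q_{zx'}$ and $q_{xz}>q_{x'z}$. Since $\ell'$ is nonnegative and nondecreasing, each term for $x$ is at most the corresponding term for $x'$. The inequality is strict for $z=x$, because $q_{xx}\ell'(0)<q_{xx'}\ell'(r(x')-r(x))$. So the two partial derivatives cannot both vanish, and $r$ is not a minimizer.

For the squared loss, a pair $\{x,z\}$ contributes $q_{xz}(1-t)^2+(1-q_{xz})(1+t)^2$, where $t=r(x)-r(z)$. This is uniquely minimized at $t=2q_{xz}-1=(\Phi(x)-\Phi(z))/\Lambda$. The rewards $\Phi/\Lambda+\mathrm{const}$ are exactly those that achieve this for all pairs at once.
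\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cheb}]
Let $T_n$ be the Chebyshev polynomial of degree $n$, and put
\[
\delta':=\frac1{T_n\bigl(\frac{b+1}{b-1}\bigr)},\qquad C(z):=\delta'\,T_n\Bigl(\frac{b+1-2z}{b-1}\Bigr).
\]
From $T_n(v)\ge\frac12\bigl(v+\sqrt{v^2-1}\bigr)^n$ for $v\ge1$, we get $\delta'\le2\bigl(\frac{\sqrt b-1}{\sqrt b+1}\bigr)^n\le\delta$. We have $C(0)=1$. On $[1,b]$, the argument of $T_n$ lies in $[-1,1]$, so $|C|\le\delta'\le1$. On $[0,1]$, we have $0\le C\le1$, because $T_n$ is positive and increasing on $[1,\infty)$. Hence
\[
\alpha(z):=\frac{1-C(z)}{(1+\delta')z}
\]
is a polynomial of degree at most $n-1$ with $0\le z\alpha(z)\le1$ on $[0,b]$. On $[1,b]$, it satisfies $z\alpha(z)\ge\frac{1-\delta'}{1+\delta'}\ge1-2\delta$.
\end{proof}

\end{document}
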